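\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\Pii}{\boldsymbol{\Pi}^1_2}

\begin{document}

\title{On the Representation Problem for Heyting Algebras, Rings and $\nabla$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which posets are prime spectra? This is Kaplansky's problem for commutative rings, the problem of Chen and Gr\"atzer for distributive lattices, and Esakia's problem for Heyting algebras. We prove that in each case the countable spectra form a $\Sig$-complete set. Consequently, no countable list of $\Pi^1_2$ conditions on the order characterizes spectra, and the known descriptions by the existence of a compact topology have the least possible logical complexity. This already holds in Krull dimension one, with each prime contained in at most two maximal ideals. The same conclusion follows for the prime filter frames of all the basic classes of distributive $\nabla$-algebras. Finally, we prove it for the spectra of every variety of Heyting algebras outside two explicitly described families.
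\end{abstract}

\section{Introduction}

\subsubsection*{The Range of the Prime Filter Construction}

A $\nabla$-algebra is a bounded lattice with operations $\nabla$ and $\to$ such that $\nabla c\wedge a\leq b$ iff $c\leq a\to b$. Akbar Tabatabai, Alizadeh and Memarzadeh \cite{I} represent each distributive $\nabla$-algebra $\mathcal A$ by upsets of a Kripke frame $\mathfrak P(\mathcal A)$, whose points are the prime filters of $\mathcal A$. In \cite{II} they topologize this frame, obtaining a duality and, in the normal case, a representation by commutative rings. It is natural to ask for the converse: which frames have the form $\mathfrak P(\mathcal A)$?

Two choices of $\nabla$ turn this question into classical problems. For $\nabla=0$, it asks for the posets of prime filters of bounded distributive lattices. By Hochster's theorem \cite{Hochster}, these are exactly the posets of prime ideals of commutative rings. For $\nabla=id$, it asks for the posets of prime filters of Heyting algebras.

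\subsubsection*{The Problems of Kaplansky and Esakia}

The question goes back to Kaplansky \cite{Kaplansky} for rings, to Chen and Gr\"atzer \cite{ChenGratzer} for lattices, and to Esakia \cite{Esakia} for Heyting algebras. Kaplansky noted two necessary conditions: nonempty chains have suprema and infima, and every nontrivial interval contains a covering pair. Hochster added a finite intersection condition, and Lewis and Ohm \cite{LewisOhm} showed that the three together are still insufficient.

Solutions are known for restricted shapes of posets. Lewis \cite{Lewis} treated trees in the case of rings. For Heyting algebras, Fornasiere and Moraschini \cite{FM} treat root systems and well-ordered forests, and Fornasiere \cite{Fornasiere} treats the diamond systems introduced in \cite{BBMS}. For arbitrary posets there are only reformulations. A poset is the spectrum of a lattice iff it admits a Priestley topology \cite{Priestley}, iff it is an inverse limit of finite posets \cite{Speed}. It is the spectrum of a Heyting algebra iff it admits an Esakia topology. The problem has been to replace the search for a topology by conditions that can be checked on the order itself.

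\subsubsection*{The Form of a Characterization}

For a countable poset, each of these reformulations says that \emph{there exists} a family of subsets such that \emph{every} cover by its members has a finite subcover, together with some simpler requirements. This is a $\Sigma^1_2$ statement. The conditions of Kaplansky and Hochster need only a universal set quantifier and are $\Pi^1_1$. So are the absence of a given countable configuration and the well-foundedness of a first-order definable relation. The existence of a labelling with first-order properties is $\Sigma^1_1$. Every countable Boolean combination of such conditions defines a $\Pii$ set of countable posets. Thus a proof of $\Sig$-completeness excludes all solutions of these kinds at once. Descriptive set theory has been used in this manner in other fields, for instance in ergodic theory \cite{FRW}. We know of no earlier determination of the complexity of the present problems.

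\subsubsection*{Our Contribution}

We prove that the countable spectra of rings, of distributive lattices and of Heyting algebras form $\Sig$-complete sets, and that so do the countable prime filter frames of each class of distributive $\nabla$-algebras considered in \cite{I} (Theorem \ref{Main}). In the sense just explained, all these representation problems have a negative solution. Our rings are arbitrary commutative rings with unit. The variant of Kaplansky's problem for Noetherian rings is not addressed.

After the preliminaries in Section \ref{Prel}, we study in Section \ref{Structures} when a relational structure has a Stone topology with closed relations. The key step is a construction which forces such a topology to contain a clopen solution to a system of constraints. In Section \ref{Trees}, we design constraints whose clopen solutions choose a real and certify that a tree depending on this real is well-founded. Section \ref{Spectra} transfers the construction to posets and proves the main theorem. It also gives a computable poset which is the spectrum of a ring but of no computable ring. In Section \ref{Varieties}, we prove $\Sig$-completeness for every variety of Heyting algebras outside two families. The first family is the one covered by the known results on diamond systems. We leave the second undecided.

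\section{Preliminaries}\label{Prel}

For a subset $Z$ of a poset $W$, we write $\up Z$ and $\dn Z$ for its upward and downward closures. The Heyting algebra of upsets of $W$ is $\mathfrak U(W)$. A poset is \emph{rooted} if it has a least element. A map $f$ between posets is a \emph{p-morphism} if $f[\up w]=\up f(w)$ for all $w$. A \emph{poset of} a variety $\mathcal V$ of Heyting algebras is a poset $W$ with $\mathfrak U(W)\in\mathcal V$. The posets of $\mathcal V$ are closed under taking upsets and p-morphic images. We write $W\oplus W'$ for the poset obtained by placing $W'$ above $W$, and $\langle n_1,\dots,n_k\rangle$ for the sum of antichains of sizes $n_1,\dots,n_k$, listed from the bottom. The poset $\langle1,2\rangle$ is the \emph{fork}.

The \emph{spectrum} of a bounded distributive lattice is its poset of prime filters under inclusion. A poset isomorphic to such a spectrum is a \emph{lattice spectrum}, and it is a \emph{Heyting spectrum} if the lattice can be taken to be a Heyting algebra. For a distributive $\nabla$-algebra $\mathcal A$, the frame $\mathfrak P(\mathcal A)$ is its spectrum together with the relation $\{(P,Q)\mid\nabla[P]\subseteq Q\}$. In \cite{I}, $\mathcal V(C,D)$ is the class of distributive $\nabla$-algebras satisfying a set $C\subseteq\{H,N,R,L,Fa,Fu\}$ of conditions. We only need that these conditions are first-order and that all of them hold in a Heyting algebra with $\nabla=id$. For such an algebra the relation of $\mathfrak P(\mathcal A)$ is inclusion.

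A \emph{Stone space} is a compact Hausdorff space with a base of clopen sets. A partially ordered Stone space is a \emph{Priestley space} if, whenever $u\nleq v$, some clopen upset contains $u$ and omits $v$. It is an \emph{Esakia space} if every $\up w$ is closed and $\dn O$ is clopen for every clopen $O$. Recall also that a map between compact Hausdorff spaces is continuous iff its graph is closed.

\begin{theorem}\label{Duality}\cite{Priestley,Hochster,Esakia}
\begin{description}
\item[$(i)$] A poset is a lattice spectrum iff it admits a Priestley topology iff it is isomorphic to the poset of prime ideals of a commutative ring.
\item[$(ii)$] In a Priestley space the order is closed. If $Z$ is closed, then $\up Z$ and $\dn Z$ are closed and $Z$ is a Priestley space.
\item[$(iii)$] Every Heyting spectrum admits an Esakia topology. Every Esakia space $W$ is a Priestley space, and its clopen upsets form a subalgebra of $\mathfrak U(W)$ with spectrum isomorphic to $W$.
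\end{description}
\end{theorem}

The structures of a fixed countable signature with universe $\omega$ form a Polish space. A subset of a Polish space is $\Sig$ if it is a projection of a coanalytic set, and $\Pii$ if its complement is $\Sig$. A $\Sig$ set is \emph{complete} if every $\Sig$ subset of $\omega^\omega$ is a continuous preimage of it. A complete $\Sig$ set is not $\Pii$. Likewise, some lightface $\Sigma^1_2$ subset of $\omega$ is not $\Pi^1_2$.

We write $s\sqsubseteq t$ if the sequence $s$ is an initial segment of $t$, and $t^-$ for a nonempty finite sequence $t$ without its last term. A \emph{tree on $2\times\omega$} is a nonempty set $T\subseteq\bigcup_n(2^n\times\omega^n)$ closed under simultaneous restriction. For $\alpha\in2^\omega$, put
\[
T_\alpha=\{t\in\omega^{<\omega}\mid(\alpha\rs|t|,t)\in T\}.
\]
Call $T$ \emph{good} if, for some $\alpha$, the tree $T_\alpha$ is well-founded, i.e., has no infinite branch. The usual normal form for $\Sig$ sets reads as follows.

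\begin{theorem}\label{NormalForm}\cite{Kechris,Moschovakis}
For every $\Sig$ set $A\subseteq\omega^\omega$, there is a continuous map $z\mapsto T^z$ to trees on $2\times\omega$ such that $z\in A$ iff $T^z$ is good. For every $\Sigma^1_2$ set $A\subseteq\omega$, there is a computable sequence of trees with the same property.
\end{theorem}

\section{Compactifiable Structures}\label{Structures}

In this section, we introduce a version of the representation problem for arbitrary structures. We show that it can express the existence of a continuous homomorphism to a finite structure, and then reduce it to graphs.

\begin{definition}
A \emph{structure} $\mathbf M$ is a nonempty set $M$ with finitely many finitary relations. A topology on $M$ is \emph{compatible} if it is a Stone topology and each relation is closed in the corresponding power of $M$. The structure is \emph{compactifiable} if it has a compatible topology. No points may be added.
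\end{definition}

\begin{definition}
Let $\mathbf M$ and $\mathbf D$ have the same signature, with $\mathbf D$ finite. The universe of $\mathbf M[\mathbf D]$ is the disjoint union $(\omega\times M)\cup D$. Define the \emph{level} of a point by $\ell(n,a)=n$ and $\ell(d)=\omega$ for $d\in D$. A relation symbol $R$ is interpreted by
\[
R^{\mathbf D}\cup\{((n,a_1),\dots,(n,a_k))\mid n\in\omega,\ (a_1,\dots,a_k)\in R^{\mathbf M}\}.
\]
There is one further relation: $u\preceq v$ iff $\ell(u)\leq\ell(v)$.
\end{definition}

\begin{lemma}\label{Copies}
The following are equivalent:
\begin{description}
\item[$(i)$] $\mathbf M[\mathbf D]$ is compactifiable.
\item[$(ii)$] There are a compatible topology on $\mathbf M$ and a continuous homomorphism $h:\mathbf M\to\mathbf D$, where $D$ is discrete.
\end{description}
\end{lemma}
\begin{proof}
To prove $(ii)$ from $(i)$, fix a compatible topology. The sets $\{u\mid\ell(u)\leq n\}$ and $\{u\mid\ell(u)\geq n\}$ are sections of $\preceq$, so they are closed. Hence each finite level $M_n=\{n\}\times M$ is clopen, and it inherits a compatible topology as a copy of $\mathbf M$. Separating the points of $D$ by a clopen partition, we obtain a continuous map $g$ from the whole space to $D$ which is the identity on $D$.

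For a $k$-ary symbol $R$ of the original signature, consider the tuples in $R^{\mathbf M[\mathbf D]}$ whose image under $g$ is not in $R^{\mathbf D}$. They form a closed set. It contains no tuple from $D$, so it is covered by the disjoint open sets $M_n^k$ and meets only finitely many of them. As the signature is finite, $g$ restricts to a homomorphism on $M_n$ for all large $n$.

To prove $(i)$ from $(ii)$, make each $M_n$ a clopen copy of $M$, and give $d\in D$ the basic neighbourhoods
\[
\{d\}\cup\{(n,a)\mid n\geq m,\ h(a)=d\}\qquad(m\in\omega).
\]
This is a finite sum of points and of one-point compactifications of sums of Stone spaces, hence a Stone space. The map $\ell$ to the ordinal space $\omega+1$ is continuous, so $\preceq$ is closed. The map $g$ given by $g(n,a)=h(a)$ and $g(d)=d$ is also continuous. Therefore a tuple in the closure of $R^{\mathbf M[\mathbf D]}$ has all its entries on one level, and its $g$-image is in $R^{\mathbf D}$. If the level is $\omega$, the tuple itself is in $R^{\mathbf D}$. If the level is finite, the tuple is in $R^{\mathbf M[\mathbf D]}$ because that level is open and $R^{\mathbf M}$ is closed.
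\end{proof}

Next we apply the standard coding of relations by incidence graphs.

\begin{definition}
A \emph{sorted graph} is a simple undirected graph whose vertices are partitioned into finitely many nonempty \emph{sorts}, with no edge inside a sort. It is a structure with the adjacency relation and one unary relation for each sort.

For a structure $\mathbf M$, the sorted graph $\mathbf G(\mathbf M)$ has the following disjoint sorts: $M$, and, for each nonempty $k$-ary relation $R$ of $\mathbf M$, the sets $R$ and $R\times\{1\},\dots,R\times\{k\}$. For $r=(a_1,\dots,a_k)\in R$, the vertex $(r,i)$ is joined to $r$ and to $a_i$. There are no other edges.
\end{definition}

\begin{lemma}\label{Graph}
$\mathbf M$ is compactifiable iff $\mathbf G(\mathbf M)$ is.
\end{lemma}
\begin{proof}
Given a compatible topology on $\mathbf M$, topologize $R$ and its copies as closed subspaces of $M^k$, and take the sum of the sorts. Adjacency is a finite union of graphs of continuous maps between sorts and their converses, so it is closed.

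Conversely, in a compatible topology on $\mathbf G(\mathbf M)$ every sort is a Stone space. The maps $R\to R\times\{i\}\to M$ given by adjacency have closed graphs and are continuous. So the inclusion of the sort $R$ into $M^k$ is continuous, and its image is compact, hence closed.
\end{proof}

\section{Clopen Sets and Well-Founded Trees}\label{Trees}

We now attach to a tree $T$ a system of constraints on a subset $O$ of a countable set. The constraints force $O$ to contain $T_\alpha$ for some $\alpha$ and to omit a point $\infty$. In a compatible topology every infinite branch accumulates at $\infty$. Thus, if $O$ is clopen, then $T_\alpha$ is well-founded. The relations must also be closed in a topology that depends on $\alpha$, although they are specified without knowing $\alpha$. We arrange this by making every necessary limit tuple a constraint that the intended solutions satisfy for trivial reasons.

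Fix a computable injection $\#:\omega^{<\omega}\to\omega$ with $\#t\geq|t|$. Let
\[
X=2^{<\omega}\cup\{\top,\bot\},\qquad Y=\omega^{<\omega}\cup\{\infty\},
\]
regarded as disjoint sets. Extend $\sqsubseteq$ to $Y$ by making $\infty$ the greatest element.

\begin{definition}
For a tree $T$ on $2\times\omega$, the structure $\mathbf M_T$ has universe $X\cup Y$ and five relations:
\begin{itemize}
\item $\mathsf{In}$, consisting of the empty sequences of $X$ and of $Y$;
\item $\mathsf{Out}=\{\infty\}$;
\item the order $\sqsubseteq$ on $Y$;
\item $\mathsf{Split}$, consisting of the triples $(s,s0,s1)$ for $s\in2^{<\omega}$, and the triples $(\top,\top,\bot)$, $(\top,\bot,\top)$, $(\bot,\bot,\bot)$;
\item $\mathsf{Step}\subseteq Y\times X\times Y$, consisting of the \emph{proper} triples
\[
(t^-,s,t)\quad\text{with}\quad t\neq\varnothing,\quad|s|=\#t,\quad(s\rs|t|,t)\in T,
\]
and the triples $(y,\bot,y')$ and $(y,\top,y)$ for all $y,y'\in Y$.
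\end{itemize}
The structure $\mathbf 2$ has universe $\{0,1\}$. In it, $\mathsf{In}=\{1\}$ and $\mathsf{Out}=\{0\}$, the relation $\sqsubseteq$ contains all pairs, $\mathsf{Split}$ contains all triples except $(1,0,0)$, and $\mathsf{Step}$ contains all triples except $(1,1,0)$.
\end{definition}

\begin{theorem}\label{Coding}
$T$ is good iff $\mathbf M_T[\mathbf 2]$ is compactifiable.
\end{theorem}
\begin{proof}
We use Lemma \ref{Copies}. First, suppose that $\mathbf M_T$ has a compatible topology and a continuous homomorphism $h$ to $\mathbf 2$. The clopen set $O=h^{-1}(1)$ contains both empty sequences and omits $\infty$. By $\mathsf{Split}$, each binary string in $O\cap X$ has an immediate extension in $O$. Hence there is $\alpha\in2^\omega$ all of whose finite initial segments are in $O$.

By induction on $|t|$, every $t\in T_\alpha$ is in $O$. Indeed, for $t\neq\varnothing$, the triple $(t^-,\alpha\rs\#t,t)$ is in $\mathsf{Step}$ and its first two entries are in $O$. If $\beta$ were an infinite branch of $T_\alpha$, the sets
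\[
O\cap\{y\in Y\mid\beta\rs n\sqsubseteq y\}\qquad(n\in\omega)
\]
would be closed, nonempty and decreasing. By compactness they would have a common point, which could only be $\infty$. Since $\infty\notin O$, the tree $T_\alpha$ is well-founded.

Conversely, suppose that $T_\alpha$ is well-founded. We define a topology, check that it is compatible, and give the homomorphism.

I. Give $T_\alpha$ the topology generated by the cones $\{t'\in T_\alpha\mid t\sqsubseteq t'\}$ and their complements. It is Hausdorff and zero-dimensional. For an ultrafilter on $T_\alpha$, the nodes whose cones belong to it form a nonempty chain closed under initial segments. This chain is finite, and the ultrafilter converges to its last node. Hence $T_\alpha$ is a Stone space. Moreover,
\begin{equation}\label{Parent}
\text{if distinct nodes $t_n\neq\varnothing$ converge to $t$ in $T_\alpha$, then so do the nodes $t_n^-$.}
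\end{equation}
The reason is that the only cone separating $t_n$ from $t_n^-$ is the cone of $t_n$.

Now topologize $X\cup Y$ as the sum of four spaces. One is $T_\alpha$. The others are the one-point compactifications of the following infinite discrete sets: $\omega^{<\omega}\setminus T_\alpha$, with limit $\infty$; the finite initial segments of $\alpha$, with limit $\top$; and the remaining binary strings, with limit $\bot$. The result is a countable Stone space. It is metrizable, so closedness can be tested by sequences.

II. The sets $\mathsf{In}$ and $\mathsf{Out}$ are finite, hence closed. If $s\sqsubseteq\alpha$, then exactly one of $s0,s1$ is an initial segment of $\alpha$, and otherwise neither is. So a convergent sequence of distinct triples $(s,s0,s1)$ has one of the three additional triples as its limit. Thus $\mathsf{Split}$ is closed.

The non-proper triples of $\mathsf{Step}$ form a closed set. Let distinct proper triples $(t_n^-,s_n,t_n)$ converge to $(y,b,y')$. Since $\#$ is injective, each string is the middle entry of at most one proper triple. Hence $b\in\{\top,\bot\}$. If $b=\bot$, the limit is in $\mathsf{Step}$. If $b=\top$, then eventually $s_n\sqsubseteq\alpha$, and so $t_n\in T_\alpha$. Each node is the last entry of only finitely many proper triples, so we may pass to a subsequence with distinct $t_n$. By (\ref{Parent}), $y=y'$, and again the limit is in $\mathsf{Step}$.

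Finally, let $y_n\sqsubseteq y_n'$, with $y_n$ converging to $y$ and $y_n'$ to $y'$. Suppose that $y\neq\infty$. Then eventually $y\sqsubseteq y_n$, since $y$ is either isolated or has its cone in $T_\alpha$ as a neighbourhood. The set $\{z\in Y\mid y\sqsubseteq z\}$ is closed, as it contains $\infty$ and meets $T_\alpha$ in a clopen set. It eventually contains $y_n'$, so $y\sqsubseteq y'$. Suppose that $y=\infty$. Then eventually $y_n\notin T_\alpha$, hence $y_n'\notin T_\alpha$, and so $y'\notin T_\alpha$. If $y'\neq\infty$, then $y'$ is isolated, and almost all $y_n$ are among its finitely many initial segments. This is impossible, so $y'=\infty$. Thus $\sqsubseteq$ is closed.

III. Let $h$ be the characteristic function of the clopen set
\[
\{\alpha\rs n\mid n\in\omega\}\cup\{\top\}\cup T_\alpha.
\]
It preserves $\mathsf{In}$, $\mathsf{Out}$, $\sqsubseteq$ and $\mathsf{Split}$ by inspection. For a proper triple $(t^-,s,t)$, if $h(s)=1$, then $t\in T_\alpha$ and $h(t)=1$. A non-proper triple has either middle value $0$ or equal outer values. Hence $h$ also preserves $\mathsf{Step}$.
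\end{proof}

\section{Prime Spectra}\label{Spectra}

In this section, we pass from sorted graphs to posets and prove the main theorem. The first two lemmas will be used again in Section \ref{Varieties}.

\begin{lemma}\label{Build}
Let $W$ be a partially ordered Stone space, partitioned into finitely many clopen pieces. Suppose that for each piece $Z$ there are continuous maps $g_1,\dots,g_k:Z\to W$ with $\up w=\{g_1(w),\dots,g_k(w)\}$ for all $w\in Z$. If every $\up w$ is a poset of the variety $\mathcal V$, then $W$ is isomorphic to the spectrum of a member of $\mathcal V$.
\end{lemma}
\begin{proof}
Each $\up w$ is finite, hence closed. If $O$ is clopen, then so is $Z\cap\dn O=\bigcup_jg_j^{-1}(O)$. Thus $W$ is an Esakia space. Restriction to the sets $\up w$ embeds its algebra of clopen upsets into $\prod_w\mathfrak U(\up w)\in\mathcal V$. Now use Theorem \ref{Duality}.
\end{proof}

\begin{lemma}\label{Recover}
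Let the vertices of a sorted graph $\mathbf G$ be points of a Priestley space. Suppose that each sort is closed, and that vertices of different sorts are adjacent iff they have a common lower bound. Then $\mathbf G$ is compactifiable.
\end{lemma}
\begin{proof}
The vertices form a closed subspace. The relation of having a common lower bound is a projection of the compact set $\{(u,v,w)\mid u\leq v,\ u\leq w\}$, so it is closed. Its restriction to pairs of vertices of different sorts is therefore closed as well.
\end{proof}

\begin{definition}
Let $\mathbf G$ be a sorted graph. For each sort $S$, add two new vertices $c_S$ and $c_S'$, each adjacent exactly to the members of $S$. The poset $P(\mathbf G)$ consists of the vertices and edges of the enlarged graph. Each edge lies below its two endpoints, and there are no other strict comparabilities.
\end{definition}

\begin{theorem}\label{Fork}
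For a sorted graph $\mathbf G$, the following are equivalent:
\begin{description}
\item[$(i)$] $\mathbf G$ is compactifiable.
\item[$(ii)$] $P(\mathbf G)$ is isomorphic to the spectrum of an algebra in the variety generated by the five-element Heyting algebra $\mathfrak U(\langle1,2\rangle)$.
\item[$(iii)$] $P(\mathbf G)$ is a lattice spectrum.
\end{description}
\end{theorem}
\begin{proof}
To prove $(ii)$ from $(i)$, regard each new vertex as a sort with one point. Topologize the edges between two sorts $S,S'$ as a closed subspace of $S\times S'$, and take the sum of all the sorts and all these spaces of edges. The endpoint maps are continuous, and each principal upset is a point or a fork. So Lemma \ref{Build} applies. It is clear that $(ii)$ implies $(iii)$. To prove $(i)$ from $(iii)$, fix a Priestley topology. Each original sort satisfies
\[
S=\up\dn c_S\cap\up\dn c_S',
\]
so it is closed by Theorem \ref{Duality}. Apply Lemma \ref{Recover}.
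\end{proof}

For a tree $T$ on $2\times\omega$, put $P_T=P(\mathbf G(\mathbf M_T[\mathbf 2]))$. This is an infinite subset of a fixed computable set, and both its membership relation and its order are decidable uniformly relative to $T$. By listing its elements in increasing order of their codes, we regard it as a poset on $\omega$. The map $T\mapsto P_T$ is then computable, and in particular continuous. By Lemma \ref{Graph} and Theorems \ref{Coding} and \ref{Fork},
\begin{equation}\label{Reduction}
T\text{ is good}\iff P_T\text{ is a Heyting spectrum}\iff P_T\text{ is a lattice spectrum}.
\end{equation}

\begin{lemma}\label{Upper}
For a first-order axiomatizable class of bounded distributive lattices or of Heyting algebras, the posets on $\omega$ isomorphic to spectra of its members form a $\Sig$ set. The same holds for distributive $\nabla$-algebras and their prime filter frames.
\end{lemma}
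\begin{proof}
A lattice with a countably infinite spectrum is countably infinite. Indeed, its Priestley space is countable and compact Hausdorff, hence metrizable, and so has only countably many clopen sets. Thus a poset or frame on $\omega$ is in the set in question iff there exist an algebra on $\omega$ and a sequence $(Q_n)$ of subsets of $\omega$ such that:
\begin{itemize}
\item the algebra satisfies the axioms, each $Q_n$ is a prime filter, and $n\mapsto Q_n$ preserves and reflects the relations;
\item every prime filter is one of the $Q_n$.
\end{itemize}
The first condition is Borel and the second is coanalytic.
\end{proof}

\begin{theorem}\label{Main}(Main Theorem)
Each of the following sets is $\Sig$-complete:
\begin{description}
\item[$(i)$] the posets on $\omega$ isomorphic to the prime spectrum of a commutative ring, or equivalently of a bounded distributive lattice;
\item[$(ii)$] the Heyting spectra on $\omega$;
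\item[$(iii)$] for any $C\subseteq\{H,N,R,L,Fa,Fu\}$, the frames on $\omega$ isomorphic to $\mathfrak P(\mathcal A)$ for some $\mathcal A\in\mathcal V(C,D)$.
\end{description}
The sets in $(i)$ and $(ii)$ remain complete when restricted to posets in which every principal upset is a point or a fork.
\end{theorem}
\begin{proof}
The sets are $\Sig$ by Lemma \ref{Upper} and Theorem \ref{Duality}, and the last restriction is Borel. For $(i)$, $(ii)$ and their restrictions, completeness follows from (\ref{Reduction}) and Theorem \ref{NormalForm}. For $(iii)$, send $T$ to the frame $(P_T,\leq,\leq)$. If $T$ is good, this is the frame of a Heyting algebra with $\nabla=id$, which belongs to $\mathcal V(C,D)$. If it is the frame of any distributive $\nabla$-algebra, then $P_T$ is a lattice spectrum, so $T$ is good.
\end{proof}

\subsection{Consequences for the Representation Problems}

By a \emph{$\Pi^1_2$ condition} we mean a sentence $\forall\vec R\,\exists\vec S\,\varphi$, where $\vec R$ and $\vec S$ range over relations on the poset and $\varphi$ is first-order, with countable conjunctions and disjunctions allowed. A countable list of such conditions defines a $\Pii$ set of posets on $\omega$. Theorem \ref{Main} therefore gives the following.

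\begin{corollary}
No countable list of $\Pi^1_2$ conditions characterizes the spectra of commutative rings, of bounded distributive lattices or of Heyting algebras, even among countable posets without a three-element chain.
\end{corollary}

One might hope to solve Esakia's problem relative to Kaplansky's, by saying which lattice spectra are Heyting spectra. This is equally impossible.

\begin{corollary}
No countable list of $\Pi^1_2$ conditions characterizes the Heyting spectra among the countable lattice spectra.
\end{corollary}
\begin{proof}
Add a least element $o$ to $P_T$ to obtain $P_T'$. Topologize $P_T'$ as the one-point compactification of the discrete set $P_T$. For $w\neq o$, the finite set $\up w$ is clopen, so this is a Priestley topology. Hence $P_T'$ is always a lattice spectrum. It suffices to show that it is a Heyting spectrum iff $T$ is good.

If $T$ is good, add $o$ as an isolated point to an Esakia topology on $P_T$. Conversely, fix an Esakia topology on $P_T'$ and a chain $o<e<v$. Choose clopen upsets $O_1\subseteq O_2$ with $v\in O_1$, $e\in O_2\setminus O_1$ and $o\notin O_2$. The clopen set
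\[
\dn\bigl((O_2\setminus O_1)\cap\dn O_1\bigr)\setminus O_2
\]
contains $o$, and each of its points is the bottom of a three-element chain. So it equals $\{o\}$. Thus $P_T$ is a closed subspace, hence a lattice spectrum, and $T$ is good.
\end{proof}

\begin{corollary}
Some computable poset is the prime spectrum of a commutative ring, but of no computable commutative ring.
\end{corollary}
\begin{proof}
By (\ref{Reduction}) and Theorem \ref{NormalForm}, the set of indices of computable posets on $\omega$ that are spectra of rings is not $\Pi^1_2$. We show that the corresponding set for computable rings is $\Pi^1_2$.

The prime ideals of a computable ring on $\omega$ form an effectively closed subset of $2^\omega$. Their poset is isomorphic to a given poset $W$ on $\omega$ iff two conditions hold. First, this closed set is countable, i.e., has no nonempty perfect subset, which is a $\Pi^1_1$ condition. Second, for every sequence $(\mathfrak p_n)$ listing exactly the prime ideals, there is a surjection $g:\omega\to W$ such that $\mathfrak p_m\subseteq\mathfrak p_n$ iff $g(m)\leq g(n)$. This is $\Pi^1_2$, because being such a list is $\Pi^1_1$. Quantifying over the index of the ring preserves $\Pi^1_2$.
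\end{proof}

For uncountable posets, the answer can depend on the axioms of set theory. Let $\mathbf B$ be the group of finite subsets of $\omega_1$ under symmetric difference, with the graph of its operation as the only relation.

\begin{corollary}
$P(\mathbf G(\mathbf B))$ is the spectrum of a commutative ring iff it is a Heyting spectrum iff the continuum hypothesis holds.
\end{corollary}
\begin{proof}
By Lemma \ref{Graph} and Theorem \ref{Fork}, each of the first two statements says that $\mathbf B$ is compactifiable. A compatible topology makes $\mathbf B$ an infinite compact Hausdorff group. Such a group has no isolated points, so $\aleph_1\geq2^{\aleph_0}$. Conversely, under the continuum hypothesis, $\mathbf B$ and the compact group $(\mathbb Z/2)^\omega$ are isomorphic, being vector spaces of dimension $\aleph_1$ over the two-element field.
\end{proof}

\section{Varieties of Heyting Algebras}\label{Varieties}

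Esakia's problem can be posed for each variety separately. Call a variety $\mathcal V$ of Heyting algebras \emph{wild} if the posets on $\omega$ isomorphic to spectra of its members form a $\Sig$-complete set. By Lemma \ref{Upper}, only hardness needs proof. In this section, we show that a variety is wild unless its finite rooted posets have one of two special forms.

\begin{definition}
A \emph{diamond sequence} is a poset $\langle n_1,\dots,n_k\rangle$ in which every $n_i$ is $1$ or $2$, $n_1=n_k=1$, and no two consecutive entries are $2$. A \emph{near-chain} is a finite rooted poset with a greatest element which becomes a chain after deleting at most one coatom.
\end{definition}

\begin{lemma}\label{TwoPosets}
If $\langle1,2\rangle$ or $\langle1,2,2,1\rangle$ is a poset of $\mathcal V$, then $\mathcal V$ is wild.
\end{lemma}
\begin{proof}
For the fork, use $P_T$ and Theorem \ref{Fork}. In the other case, use $P_T\oplus\langle2,1\rangle$. If $T$ is good, add three isolated points to the space constructed in Theorem \ref{Fork} and apply Lemma \ref{Build}. Conversely, $P_T$ is the set of common lower bounds of the two new coatoms. It is therefore closed in any Priestley topology, in which case $T$ is good by (\ref{Reduction}).
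\end{proof}

In the remaining cases we need another way to make the sorts closed. It rests on the following form of the continuity of $w\mapsto\up w$ in Esakia spaces.

\begin{lemma}\label{Limits}
Let $W$ be an Esakia space, $F$ a finite set and $\mathcal U$ an ultrafilter on a set $I$. Suppose that $w_i\in W$ and $f_i:F\to W$ satisfy $\up w_i=f_i[F]$ for $i\in I$. Put $w=\lim_{\mathcal U}w_i$ and $f(u)=\lim_{\mathcal U}f_i(u)$. Then $\up w=f[F]$.
\end{lemma}
\begin{proof}
Since the order is closed, $f[F]\subseteq\up w$. Suppose that $y\geq w$ is not in $f[F]$, and choose a clopen $O$ containing $y$ and missing $f[F]$. Then $\dn O$ is a neighbourhood of $w$, so $f_i[F]$ meets $O$ for $\mathcal U$-almost all $i$. As $F$ is finite, some $f(u)$ is in $O$, a contradiction.
\end{proof}

\begin{lemma}\label{Lock}
Let $F$ be a finite poset of $\mathcal V$ with root $r$, and let $x\in F\setminus\{r\}$. Put $K=F\setminus\dn x$ and $U=\up x\setminus\{x\}$. Suppose that $r$ is the only lower bound of $K$, and that $\langle1,2\rangle\oplus U$ is a poset of $\mathcal V$. Then $\mathcal V$ is wild.
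\end{lemma}
\begin{proof}
The sets $U\subseteq K$ are upsets of $F$. They are different, because $x$ is a lower bound of $U$. Given a sorted graph $\mathbf G$, define, for each sort $S$ and each $v\in S$, a map on $F$ by
\[
f_v(u)=\begin{cases}u&\text{if }u\in U,\\(u,S)&\text{if }u\in K\setminus U,\\(u,v)&\text{if }u\leq x.\end{cases}
\]
Identify $(x,v)$ with $v$. Let $W$ consist of all these points and the edges of $\mathbf G$, ordered by
\[
\up f_v(u)=f_v[\up u],\qquad\up e=\{e,v,w\}\cup U\quad\text{for an edge }e=\{v,w\}.
\]
This is well defined because $U$ and $K$ are upsets. Each $f_v$ is an order isomorphism onto an upset of $W$, and every principal upset of $W$ is a poset of $\mathcal V$.

Suppose that $\mathbf G$ is compactifiable. Topologize $W$ as the sum of the finitely many points in the sets $f_v[K]$, the copies $\{u\}\times S$ of the sorts for $u\leq x$, and the spaces of edges between pairs of sorts. By Lemma \ref{Build}, $W$ is the spectrum of a member of $\mathcal V$.

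Conversely, suppose that $W$ has an Esakia topology, and fix a sort $S$. The set $f_v[K]$ does not depend on $v\in S$. Its lower bounds lie in $\bigcup_{v\in S}f_v[F]$, since $K\neq U$. By the hypothesis on $K$, they are exactly the points $f_v(r)$ with $v\in S$. These points therefore form a closed set.

Let $p$ be in the closure of $S$. Choose an ultrafilter $\mathcal U$ on $S$ converging to $p$, and put $f(u)=\lim_{\mathcal U}f_v(u)$. Then $f(x)=p$, and $f(r)=f_w(r)$ for some $w\in S$. Lemma \ref{Limits} gives $f[F]=f_w[F]$, so $f$ is injective. Since $f$ agrees with $f_w$ on $K$, we have $p=f_w(u)$ for some $u\leq x$. Applying Lemma \ref{Limits} to $\up x$ gives $\up p=f[\up x]$. Hence $|\up u|=|\up x|$, so $u=x$ and $p=w\in S$. Thus every sort is closed, and $\mathbf G$ is compactifiable by Lemma \ref{Recover}.

Taking $\mathbf G=\mathbf G(\mathbf M_T[\mathbf 2])$, we obtain a continuous reduction of the good trees to the spectra of $\mathcal V$.
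\end{proof}

The \emph{pentagon} is the five-element poset with a bottom and a top, between which lie a two-element chain and one point incomparable with that chain. Part II of the next proof recovers, for finite posets, the description of diamond varieties by forbidden posets in \cite{BBMS}.

\begin{theorem}\label{Classification}
Let $\mathcal V$ be a variety of Heyting algebras. At least one of the following holds:
\begin{description}
\item[$(i)$] $\mathcal V$ is wild.
\item[$(ii)$] Every finite rooted poset of $\mathcal V$ is a diamond sequence.
\item[$(iii)$] Every finite rooted poset of $\mathcal V$ is a near-chain.
\end{description}
\end{theorem}
\begin{proof}
Assume that $\mathcal V$ is not wild. By Lemma \ref{TwoPosets}, it omits $\langle1,2\rangle$ and $\langle1,2,2,1\rangle$. It also omits $\langle1,3,1\rangle$. Otherwise Lemma \ref{Lock} would apply to a middle point, as $\langle1,2,1\rangle$ is a p-morphic image of this poset. Let $F$ be a finite rooted poset of $\mathcal V$.

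I. If $F$ had two maximal points, we could choose $z$ maximal among the points below at least two of them. Every point strictly above $z$ would lie below exactly one maximal point, and $\up z$ would map p-morphically onto the fork. So $F$ has a greatest element $t$.

For incomparable $x,y\in F$ and a maximal common lower bound $z$, partition $\up z$ into
\[
\{z\},\qquad A=\{u\mid z<u\leq x\},\qquad B=\{u\mid z<u\leq y\}
\]
and the remainder $E$. By maximality of $z$, the sets $A$ and $B$ are disjoint and no point of one is comparable with a point of the other. The set $E$ is an upset containing every point strictly above $x$ or $y$, including $t$.

II. Suppose that $\mathcal V$ omits the pentagon. Then $A=\{x\}$ in every such partition, since otherwise the blocks $\{z\}$, $A\setminus\{x\}$, $\{x\}$, $B$, $E$ define a p-morphism onto the pentagon. By symmetry, a maximal common lower bound of two incomparable points is covered by both.

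Suppose that $a<b$ and that $c$ is incomparable with both. Choose a maximal common lower bound $z$ of $a,c$, and a maximal common lower bound $z'\geq z$ of $b,c$. Since $c$ covers $z$ and $z'<c$, we have $z'=z$. Thus $b$ covers $z$, contradicting $z<a<b$. Hence being equal or incomparable is an equivalence relation on $F$, and $F$ is a sum of antichains.

An antichain of size at least three would give $\langle1,3,1\rangle$ as a p-morphic image of a principal upset. Two consecutive antichains of size two would similarly give $\langle1,2,2,1\rangle$. Therefore $F$ is a diamond sequence, and $(ii)$ holds.

III. Suppose that the pentagon is a poset of $\mathcal V$. Then so is its p-morphic image $\langle1,2,1\rangle$. Lemma \ref{Lock}, applied to the lower point of the two-element side of the pentagon, shows that $\mathcal V$ omits $\langle1,2,1,1\rangle$.

If $x,y\in F$ were incomparable and neither were a coatom, the blocks $\{z\}$, $A$, $B$, $E\setminus\{t\}$, $\{t\}$ would define a p-morphism onto $\langle1,2,1,1\rangle$. Hence the points other than $t$ and the coatoms form a chain $L$.

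Suppose that $F$ has at least three coatoms, and let $z$ be the largest point of $L$ below at least three of them. At most two coatoms lie above a point of $L$ that is strictly above $z$. So there is a coatom $d>z$ whose only strict lower bound in $\up z$ is $z$. Choose two further coatoms $x,b>z$. In $\up z$, the only common lower bound of $b$ and $d$ is $z$. Lemma \ref{Lock} now applies to $\up z$ and $x$, with $U=\{t\}$, a contradiction.

Thus $F$ has at most two coatoms. If $L$ is empty, $F$ is a chain. Otherwise some coatom lies above all of $L$, and deleting the other coatom, if there is one, leaves a chain. So $(iii)$ holds.
\end{proof}

\begin{corollary}
A variety of Heyting algebras is wild if one of its finite rooted posets has two maximal points or a three-element antichain.
\end{corollary}

\begin{remark}
Some exceptions in Theorem \ref{Classification} are necessary. For example, the countably infinite spectra of Boolean algebras are just the countably infinite antichains. Alternative $(ii)$ includes the G\"odel algebras and is the setting of the positive results on root systems and diamond systems in \cite{BBMS,Fornasiere,FM}. We have not determined the complexity of the spectra for the varieties that satisfy $(iii)$ but not $(ii)$.
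\end{remark}

\end{document}
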